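\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Bt}{B_{\rm tot}}
\newcommand{\Et}{E_{\rm tot}}
\begin{document}

\title{Energy-Efficient Wireless Powered Communication Networks with Individual QoS Constraints and Optimal Multiple Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the maximum energy efficiency (EE) of a wireless powered communication network in which each of $K$ users has a circuit power, an initial battery energy, and its own throughput requirement. The multiple access scheme is not fixed: any subset of users may transmit at any time. The known exact formulation of such problems has $2^K$ transmission phases. We show that the maximum EE is the value of a convex problem with $2K+3$ variables, and that a protocol within a tolerance $\epsilon$ can be computed in time polynomial in $K$ and $\log(1/\epsilon)$. With peak power limits the problem becomes NP-hard, but it retains a fully polynomial approximation scheme. We then describe the optimal protocols. At most $2K$ uplink slots are needed, and a pairwise test decides exactly when time division is optimal. With ample batteries and equal circuit powers, a wrap-around schedule that gives each user one cyclic burst is optimal. When batteries are limited, no constant number of bursts per user suffices. The EE gain over both time division and pure non-orthogonal access is unbounded.
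\end{abstract}

\section{Introduction}

Wireless energy transfer (WET) lets a network supply its terminals with energy on demand. In a wireless powered communication network (WPCN), the users charge from a downlink signal and spend the energy on uplink transmission \cite{ju}. Little of the radiated energy reaches a user, and the circuits of a small transmitter can consume as much power as its amplifier. Energy efficiency (EE), the throughput per joule, is therefore a natural design objective.

One line of research fixes the multiple access scheme in advance. Wu, Tao, Ng, Chen, and Schober \cite{wu} consider time division multiple access (TDMA). They prove that the best-effort EE is attained either by wireless powered users alone or by a single battery powered user. They also solve the problem under a sum throughput constraint, and they list individual throughput guarantees as an open direction. Non-orthogonal multiple access (NOMA) in WPCNs is studied in \cite{diam,zewde}. In \cite{wu18}, TDMA is shown to beat NOMA in sum throughput and energy once circuit power is counted, and user fairness is left open. Within TDMA, individual quality-of-service (QoS) constraints preserve convexity. The difficulty is that TDMA is then no longer optimal: superposition saves transmit energy \cite{caire}, although it keeps more circuits switched on.

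A second line of research lets the set of active users vary. Youssef-Massaad, Zheng, and M\'edard \cite{glue} show that TDMA maximizes the sum rate of a multiple access channel with circuit cost, and they obtain the two-user rate region by partial overlap. Bhat, Motani, and Lim \cite{bhat} treat $K$ users, also allowing non-ideal batteries. Their convex formulation has one phase for each of the $2^K$ subsets, and they note its exponential complexity. For the sum rate, they show that the sizes of the subsets used differ by at most one. We know of no earlier polynomial-time method for the $K$-user problem with individual requirements, even with ideal batteries.

In this paper, we extend the model of \cite{wu} in three ways. Every user has its own throughput requirement, the multiple access scheme is optimized, and the harvested power may depend arbitrarily on the operating mode of the power station. The results are as follows.
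\begin{itemize}
\item The main result (Theorems \ref{t:dual} and \ref{t:alg}) characterizes the maximum EE and computes an optimal protocol, to any tolerance, in polynomial time. The key step finds the best of the $2^K$ active sets with $O(K^2\log K)$ operations.
\item With peak power limits, the problem is NP-hard and has a fully polynomial approximation scheme (Theorem \ref{t:peak}).
\item We give a necessary and sufficient condition for TDMA to be optimal (Theorem \ref{t:tdma}). We prove that a wrap-around schedule is optimal for ample batteries and equal circuit powers (Theorem \ref{t:wrap}), and that this fails in general (Theorem \ref{t:lower}).
\end{itemize}

Several tools are borrowed. The marginal utility representation of successive interference cancellation (SIC) is due to Tse and Hanly \cite{tse}. Dynamic programming has been used for downlink NOMA with a cap on the number of multiplexed users \cite{lei,salaun}, and \cite{salaun} gives an approximation scheme for that problem. Recovering a primal solution from an ellipsoid run is standard \cite{gls}. The wrap-around rule comes from machine scheduling \cite{mcn}.

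Section II gives the model. Sections III and IV treat best-effort and QoS-constrained networks, Section V describes the optimal protocols, Section VI contains an example, and Section VII concludes.

\section{System Model and Preliminaries}

\subsection{System Model}
A power station, $K$ single-antenna users, and a single-antenna receiver share a block of length $T$. The channels are constant and known. User $k$ has initial energy $Q_k\ge0$ and uplink channel-to-noise ratio $\gamma_k$, in which any noise margin is absorbed. Throughput is measured in nats per hertz.

The block starts with WET. The power station has $J\geq0$ modes, such as power levels, beams, or waveforms. Mode $j$ is used for a time $\tau_j\ge0$, during which user $k$ harvests power $\phi_{jk}\ge0$.

The uplink consists of finitely many \emph{slots}. A slot has an active set $S$, received signal-to-noise ratios (SNRs) $x_k\ge0$ that vanish outside $S$, and rates $r_k\ge0$ in the Gaussian multiple access capacity region:
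\begin{equation}\label{mac}
\sum_{k\in A}r_k\le\ln\Big(1+\sum_{k\in A}x_k\Big)\qquad\text{for every set of users }A.
\end{equation}
A \emph{protocol} specifies the $\tau_j$ and a list of slots with durations $t_n>0$. User $k$ obtains the throughput $B_k=\sum_nt_nr_{nk}$, and $\Bt=\sum_kB_k$. A protocol is \emph{TDMA} if each slot has at most one active user, and \emph{pure NOMA} if each nonempty slot has all $K$. As in \cite{glue,bhat}, the on-off pattern carries no information.

\subsection{Power Consumption Model}
An active user consumes the power $a_kx_k+c_k$. Here $c_k>0$ is its circuit power, $a_k=1/(\varsigma_k\gamma_k)$, and $\varsigma_k$ is its amplifier efficiency. WET mode $j$ has net power consumption $C_j>0$. Thus
\[
E_k=\sum_{n:\,k\in S_n}t_n(a_kx_{nk}+c_k),\qquad \Et=\sum_jC_j\tau_j+\sum_kE_k .
\]
The model of \cite{wu} is the case $J=1$, $\phi_{1k}=\eta P_{\max}h_k$, and $C_1=P_{\max}/\xi+P_c-\sum_k\phi_{1k}$, in the notation of that paper. Lower power levels are useless there, since the same energy can be sent at $P_{\max}$ in less time. The problem is
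\begin{equation}\label{P}
\begin{aligned}
EE^*=\max\ &\Bt/\Et\\
\text{s.t. }\ &\text{C1: } E_k\le Q_k+\textstyle\sum_j\tau_j\phi_{jk}\ \ \forall k,
&&\text{C2: }\textstyle\sum_j\tau_j+\sum_nt_n\le T,\\
&\text{C3: } B_k\ge R_k\ \ \forall k, &&\text{C4: }\Bt\ge R_0 .
\end{aligned}
\end{equation}
A protocol is \emph{strictly feasible} if all these inequalities are strict.

\subsection{User Energy Efficiency and Layered Slots}
Following \cite{wu}, let $ee_k^\star=\max_{x\ge0}\ln(1+x)/(a_kx+c_k)$. By \eqref{mac}, every protocol satisfies
\begin{equation}\label{ee}
B_k\le ee_k^\star E_k\le E_k/a_k .
\end{equation}

A slot is \emph{layered} if there are disjoint intervals $I_k\subset[0,\infty)$, $k\in S$, with
\[
x_k=|I_k|,\qquad r_k=\int_{I_k}\frac{dz}{1+z}.
\]
Any such intervals satisfy \eqref{mac}, because $1/(1+z)$ is decreasing. SIC corresponds to stacking the intervals from $0$, with the user decoded last at the bottom.

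We use two standard facts about the polymatroid \eqref{mac} for fixed SNRs \cite{tse}. Every rate vector is dominated by a convex combination of SIC vectors. A nonnegative weighted sum of rates is maximized by stacking the users in order of decreasing weight. By the first fact, layered slots suffice in \eqref{P}.

\section{Energy-Efficient Resource Allocation for Best-Effort WPCN}

We first check that the dichotomy of \cite{wu} does not depend on TDMA. Let $\Phi=\{k:Q_k=0\}$, and assume that some user can transmit.

\begin{proposition}\label{p:be}
If $R_0=R_1=\dots=R_K=0$, then TDMA is optimal and
\[
EE^*=\max\left\{\max_{k\notin\Phi}ee_k^\star,\ \ \max_{j,\ S\subseteq\Phi}\frac{\sum_{k\in S}\phi_{jk}ee_k^\star}{C_j+\sum_{k\in S}\phi_{jk}}\right\}.
\]
\end{proposition}
\begin{IEEEproof}
Let $q$ be the right-hand side and $S=\{k:ee_k^\star>q\}$, so that $S\subseteq\Phi$. By \eqref{ee} and C1,
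\[
\Bt-q\Et\le\sum_j\tau_j\Big(\sum_{k\in S}(ee_k^\star-q)\phi_{jk}-qC_j\Big)\le0 .
\]
A sufficiently short TDMA protocol attains each candidate value. Either one user transmits from its battery, or the users of $S$ spend what they harvest in mode $j$, each at its most efficient SNR.
\end{IEEEproof}

\begin{remark}
For $J=1$, this is the value given by Theorems 1--3 of \cite{wu}. TDMA also remains optimal under C4 alone, by the argument of \cite{glue,wu18}. Replace a slot of total SNR $X$ by subslots in which user $k$ transmits alone at SNR $X$ for a fraction $x_k/X$ of the time. The sum rate does not decrease, and no user spends more energy. The individual rates change, however, so this argument fails under C3.
\end{remark}

\section{Energy-Efficient Resource Allocation for WPCN with Individual QoS Constraints}

From now on $R_0>0$. This loses nothing when some $R_k>0$, since C3 implies $\Bt\ge\sum_kR_k$.

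\subsection{The Most Profitable Slot}
Given nonnegative prices $(\mu_k,\lambda_k,\kappa_k)$, define the \emph{profit} of a slot and the marginal utility of user $k$ by
\[
\pi=\sum_{k\in S}(\mu_kr_k-\lambda_kx_k-\kappa_k),\qquad u_k(z)=\frac{\mu_k}{1+z}-\lambda_k .
\]
A layered slot has profit $\sum_{k\in S}(\int_{I_k}u_k-\kappa_k)$. Write $u^+=\max\{u,0\}$. If all $\lambda_k>0$, the largest profit with active set $S$ is therefore
\begin{equation}\label{Pi}
\Pi(S)=\int_0^\infty\max_{k\in S}u_k^+(z)\,dz-\sum_{k\in S}\kappa_k,\qquad \Pi(\emptyset)=0 .
\end{equation}
A layered slot attains $\Pi(S)$ exactly when, up to a null set, it uses the levels $z$ at which some $u_k$, $k\in S$, is positive, and gives each of them to a user with the largest $u_k(z)$. We call this the \emph{greedy layering}. It consists of intervals because each $u_k$ is affine in $1/(1+z)$. If the $u_k$, $k\in S$, are distinct and all $\mu_k>0$, the maximizing SNRs and rates are unique.

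Let $\Pi^*=\max_S\Pi(S)$. Let $\Pi_Z^*$ be the largest profit of a layered slot whose intervals lie in $[0,Z]$. If all $\lambda_k>0$, then $\Pi^*=\Pi_Z^*$ for $Z=\max_k\mu_k/\lambda_k$.

\begin{algorithm}[h]
\caption{Most Profitable Slot}
\begin{algorithmic}[1]
\State Add a dummy user $0$ with zero prices. Put $U_k(z)=\mu_k\ln(1+z)-\lambda_kz$ and $V_k=-\kappa_k$ for $k=0,\dots,K$.
\State List the pairs $(i,j)$ with $\mu_i>\mu_j$, $\lambda_i>\lambda_j$, and $z_{ij}=\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j}-1\in(0,Z)$.
\For{each listed pair, in nondecreasing order of $z_{ij}$}
\State $V_j\gets\max\{V_j,\ V_i+U_i(z_{ij})-U_j(z_{ij})-\kappa_j\}$
\EndFor
\State Return $\max_k\{V_k+U_k(Z)\}$, and recover the slot by tracing back the updates.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:slot}
For any nonnegative prices, Algorithm 1 finds $\Pi_Z^*$ and a slot attaining it with $O(K^2\log K)$ operations.
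\end{lemma}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

\subsection{Equivalent Optimization Problem}
For $q>0$ and $\alpha_k,\beta_k,\vartheta,\delta\ge0$, use the prices
\begin{equation}\label{prices}
\mu_k=1+\vartheta+\alpha_k,\qquad\lambda_k=(q+\beta_k)a_k,\qquad\kappa_k=(q+\beta_k)c_k .
\end{equation}

\begin{theorem}\label{t:dual}
If \eqref{P} is feasible, it has an optimal protocol with at most $2K$ slots. If a strictly feasible protocol exists, then
\begin{equation}\label{D}
\begin{aligned}
EE^*=\min\ q\quad\text{s.t. }\ &\text{D1: }\Pi^*\le\delta,\qquad
\text{D2: }\textstyle\sum_k\beta_k\phi_{jk}-qC_j\le\delta\ \ \forall j,\\
&\text{D3: }\delta T+\textstyle\sum_k\beta_kQ_k\le\vartheta R_0+\sum_k\alpha_kR_k .
\end{aligned}
\end{equation}
For any minimizer of \eqref{D}, every slot of an optimal protocol has profit $\delta$, and $\delta=0$ if C2 is slack.
\end{theorem}
\begin{IEEEproof}See Appendix B.\end{IEEEproof}

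Problem \eqref{D} is convex, because $\Pi^*$ is a supremum of functions that are linear in the prices. All $2^K$ active sets enter through D1, which Algorithm 1 checks directly.

\subsection{Algorithm for Energy Efficiency Maximization}
Let $0<\epsilon<1$. An \emph{$\epsilon$-solution} is a protocol that satisfies C1 and C2 exactly and has
\[
B_k\ge(1-\epsilon)R_k\ \ \forall k,\qquad\Bt\ge(1-\epsilon)R_0,\qquad\Bt/\Et\ge(1-\epsilon)EE^* .
\]
Choose $\Lambda\ge\max\{2,K,J\}$ such that all nonzero data lie in $[1/\Lambda,\Lambda]$. Put
\[
L=\ln(\Lambda/\epsilon),\qquad\rho=\epsilon/(8\Lambda^4),\qquad Z=2\Lambda^4/\rho,\qquad m=2K+2 .
\]
Let $\mathcal X$ be the set of protocols that satisfy C2 and have layered slots within $[0,Z]$. For a trial efficiency $q\in[0,\Lambda]$, define the vector $\mathbf g\in\mathbb R^m$ of a protocol by
\begin{equation}\label{g}
\begin{aligned}
g_k&=B_k-R_k,& g_{K+k}&=Q_k+\textstyle\sum_j\tau_j\phi_{jk}-E_k,\\
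g_{m-1}&=\Bt-R_0,& g_m&=\Bt-q\Et .
\end{aligned}
\end{equation}
On $\mathcal X$, all $|g_i|$ are bounded by some $G=(\Lambda/\epsilon)^{O(1)}$, with $G\geq1$.

Let $\mathbf y$ lie in the probability simplex $\Delta\subset\mathbb R^m$. Up to a constant, $\mathbf y\cdot\mathbf g$ equals $\sum_nt_n\pi_n+\sum_j\tau_jw_j$, where
\[
\mu_k=y_k+y_{m-1}+y_m,\quad(\lambda_k,\kappa_k)=(y_{K+k}+qy_m)(a_k,c_k),\quad w_j=\sum_ky_{K+k}\phi_{jk}-qy_mC_j .
\]
Hence $\mathbf y\cdot\mathbf g$ is maximized over $\mathcal X$ by giving the whole block to the best WET mode or to the slot found by Algorithm 1. We call this protocol the \emph{answer} to $\mathbf y$.

\begin{algorithm}[h]
\caption{Energy-Efficient Protocol}
\begin{algorithmic}[1]
\State \emph{Test of $q$.} Run $\lceil2m^2\ln(2mG/\rho)\rceil+1$ steps of the ellipsoid method in the affine hull of $\Delta$, starting from the unit ball about its centroid. At a center outside $\Delta$, cut with a violated constraint. At a center $\mathbf y'\in\Delta$, compute the answer, with vector $\mathbf g'$, and keep $\{\mathbf y:\mathbf y\cdot\mathbf g'\le\mathbf y'\cdot\mathbf g'\}$; stop early if all coordinates of $\mathbf g'$ are equal. By linear programming, accept $q$ if some time sharing of the answers has all $g_i\ge-2\rho$.
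\State If $q=0$ is rejected, report infeasibility. Otherwise bisect $[0,\Lambda]$ to width $\rho$, keeping an accepted lower endpoint $q_-$ and its protocol.
\State If user $k$ violates C1, silence it during the same fraction of every slot, chosen so that C1 holds with equality.
\State Reduce the protocol to at most $2K$ slots as in Appendix B.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:alg}
If \eqref{P} is feasible, Algorithm 2 returns an $\epsilon$-solution with at most $2K$ slots. It uses
\[
O\big(K^3L^2(K\log K+J)\big)
\]
arithmetic operations, square roots, and logarithms. In addition, it solves $O(L)$ linear programs with $O(K)$ rows and $O(K^3L)$ columns.
\end{theorem}
\begin{IEEEproof}See Appendix C.\end{IEEEproof}

Theorem \ref{t:alg} needs no strict feasibility and no relation between the parameters of different users. The crossing points $z_{ij}$ are rational in the prices, and logarithms are needed only to $O(L)$ bits. For rational data, the finite-precision ellipsoid method \cite[Ch.~3]{gls} therefore also gives polynomial bit complexity.

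\subsection{Peak Power Constraints}
The model of \cite{wu} places no limit on the uplink power. Adding one changes the complexity of the problem.

\begin{theorem}\label{t:peak}
Add the constraints $x_k\le\bar x_k$ to every slot.
\begin{enumerate}
\item An $\epsilon$-solution of a feasible instance can be computed in time polynomial in $K$, $J$, $\log\Lambda$, and $1/\epsilon$.
\item Unless $\mathrm P=\mathrm{NP}$, the dependence on $1/\epsilon$ cannot be improved to a polynomial in $\log(1/\epsilon)$, even if $J=0$ and C4 is the only throughput constraint.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix D.\end{IEEEproof}

\section{Properties of Energy-Efficient Protocols}

We now return to problem \eqref{P}, without peak limits.

\subsection{Optimality of TDMA}
\begin{theorem}\label{t:tdma}
Suppose that all $R_k>0$ and that a strictly feasible TDMA protocol exists. Take a best TDMA protocol with one slot per user. Let $x_k$ be the SNR of user $k$, and put
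\[
\psi_k=(1+x_k)\ln(1+x_k)-x_k-c_k/a_k .
\]
This protocol is optimal among all protocols if and only if
\begin{equation}\label{test}
\int_0^\infty\frac{\min\{\psi_j(x_i-z)^+,\ \psi_i(x_j-z)^+\}}{1+z}\,dz\ \ge\ \psi_i\psi_j\qquad\text{for all }i\ne j .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix E.\end{IEEEproof}

The test involves only the TDMA solution and pairs of users. The equation $\psi_k=0$ says that user $k$ operates at efficiency $ee_k^\star$. In particular, TDMA is optimal whenever its best protocol leaves time unused, since then $\delta=0$ and all $\psi_k$ vanish (Appendix E).

\subsection{Wrap-Around Schedules}
\begin{theorem}\label{t:wrap}
Suppose that all $c_k$ are equal and that C1 is omitted (ample batteries). Number the users so that $a_1\ge\dots\ge a_K$. Then there are $\theta_1,\dots,\theta_K\in[0,T]$ and an optimal protocol in which user $k$ is active exactly during
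\[
[\Theta_{k-1},\Theta_k)\bmod T,\qquad\Theta_k=\theta_1+\dots+\theta_k,\quad\Theta_0=0 .
\]
Active users are decoded in order of increasing $a_k$.
\end{theorem}
\begin{IEEEproof}See Appendix F.\end{IEEEproof}

Each user thus sends one cyclic burst, and at most $K+1$ slots occur. The number of active users is always $\lfloor\Theta_K/T\rfloor$ or $\lceil\Theta_K/T\rceil$, a property found for the sum rate in \cite{bhat}. The schedule is TDMA when $\Theta_K\le T$ and pure NOMA when $\Theta_K=KT$.

\subsection{Limits of Simple Schedules}
One would like Theorem \ref{t:wrap} to hold for every WPCN, perhaps with another order of the users. This is false, even if a fixed number of extra bursts is allowed.

\begin{theorem}\label{t:lower}
There are feasible instances of \eqref{P} with equal circuit powers and the following properties.
\begin{enumerate}
\item For any $K\ge2$, every feasible protocol has at least $2K-1$ slots.
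\item For any $n\ge2$ and $K=n^2+2n$, every feasible protocol gives some user at least $n/2$ separate bursts, even when time is counted cyclically.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix G.\end{IEEEproof}

The bound $2K$ in Theorem \ref{t:dual} is therefore within one slot of the best possible.

\section{Numerical Example}

The following instance shows that neither standard scheme attains a fixed fraction of $EE^*$. It is a worst case and is not meant to represent a typical deployment. Take $K=3$, $T=1$, ample batteries, a parameter $\ell\ge1$, and
\[
(a_k)=(1,e^{-\ell},e^{-2\ell}),\qquad(c_k)=(1,1,e^{2\ell}),\qquad(R_k)=(\ell,\ell,e^{-\ell}\ln2).
\]
Give users 1 and 2 the layers $[0,e^\ell-1)$ and $[e^\ell-1,e^{2\ell}-1)$ for the whole block. Give user 3 the layer $[e^{2\ell}-1,2e^{2\ell}-1)$ for a time $e^{-\ell}$. The requirements are met with $\Et\le4e^\ell$, so $EE^*\ge\ell e^{-\ell}/2$.

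A user that sends $\ell$ nats in time $t$ needs energy at least $a_kt(e^{\ell/t}-1)$, which decreases with $t$. Consider a feasible TDMA or pure NOMA protocol.
\begin{itemize}
\item If user 1 is active for at most $2/3$ of the block, then $\Et\ge\frac23(e^{3\ell/2}-1)$.
\item Otherwise, under TDMA, user 2 has at most $1/3$ of the block, and $\Et\ge\frac13(e^{2\ell}-e^{-\ell})$.
\item Otherwise, under pure NOMA, the circuit of user 3 gives $\Et\ge\frac23e^{2\ell}$.
\end{itemize}
In every case $\Et\ge\frac13e^{3\ell/2}$. Jensen's inequality gives $\Bt\le\ln(1+e^{2\ell}\Et)$, and $\ln(1+e^{2\ell}E)/E$ decreases with $E$. Both schemes therefore have EE at most $\frac{21}2\ell e^{-3\ell/2}$. The optimum exceeds them by a factor of at least $e^{\ell/2}/21$, which is unbounded.

\section{Conclusions}

We have solved the EE maximization problem for a WPCN with individual throughput requirements, over all schedules of active users and all rates in the multiple access capacity region. The problem is solvable in polynomial time to any tolerance, whereas peak power limits make it NP-hard. We have also identified exactly when TDMA is optimal, proved the wrap-around rule for ample batteries and equal circuit powers, and shown that limited batteries can force many bursts.

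Two questions remain. The worst-case number of slots is $2K-1$ or $2K$, and we have not determined which. Our method also relies on a scalar interference level, so it does not cover multi-antenna receivers.

\section*{Appendix A: Proof of Lemma \ref{l:slot}}

Every value taken by $V_j$ comes from a chain $k_1,\dots,k_p=j$ along which $\mu$ strictly decreases and the switching levels $z_{k_lk_{l+1}}$ do not decrease. The users of the chain are distinct, and the dummy can only come last. Give them the consecutive intervals of $[0,Z]$ between the switching levels. Since $U_k'=u_k$ and $U_k(0)=0$, this slot has profit $V_j+U_j(Z)$. The output is therefore at most $\Pi_Z^*$, and it is attained by the slot returned.

Conversely, fix $S$ and consider the upper envelope of $\{u_k:k\in S\cup\{0\}\}$ on $[0,Z]$. It is convex and piecewise affine in $1/(1+z)$. Its successive pieces $k_1,\dots,k_p$ thus have strictly decreasing $\mu$ and meet at strictly increasing levels in $(0,Z)$. At a meeting point $z$ of pieces $i$ and $j$, we have $\lambda_i-\lambda_j=(\mu_i-\mu_j)/(1+z)>0$.

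All pairs $(k_l,k_{l+1})$ are therefore listed, and they are processed in this order. Hence the output is at least the integral of the envelope minus $\sum_l\kappa_{k_l}$. As all $\kappa_k\geq0$, this is at least the profit of any layered slot in $[0,Z]$ with active set $S$.

There are $O(K^2)$ pairs, and each update takes $O(1)$ operations, including a pointer to the record from which it came. Sorting dominates the cost.

\section*{Appendix B: Proof of Theorem \ref{t:dual}}

\emph{Existence.} By concavity of the logarithm, slots with the same active set can be merged by averaging their SNRs and rates. Use the variables $\tau_j$, $t_S$, $t_Sx_{Sk}$, and $t_Sr_{Sk}$. After multiplication by $t_S$, the right-hand side of \eqref{mac} extends continuously by zero to $t_S=0$. The feasible set is then compact, by C1 and C2. The objective is continuous on it, since $\Et\ge R_0\min_ka_k$ by \eqref{ee}. Energy assigned to a slot of zero duration can be deleted. Thus an optimal protocol exists.

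\emph{Number of slots.} Given a protocol, keep its WET phase and its list of slots. Minimize $\sum_nt_n$ over $t_n\ge0$ while preserving every $B_k$ and $E_k$. This linear program has $2K$ equations, so it has an optimal solution with at most $2K$ positive durations.

\emph{Duality.} Add to $\Bt-q\Et$ the slacks of C1, C2, C3, and C4, multiplied by $\beta_k$, $\delta$, $\alpha_k$, and $\vartheta$, respectively. With the prices \eqref{prices}, the result is
\begin{align*}
\mathcal L={}&\sum_nt_n(\pi_n-\delta)+\sum_j\tau_j\Big(\sum_k\beta_k\phi_{jk}-qC_j-\delta\Big)\\
&+\delta T+\sum_k\beta_kQ_k-\vartheta R_0-\sum_k\alpha_kR_k .
\end{align*}
Since durations are arbitrary, $\mathcal L\le0$ holds for all protocols, feasible or not, if and only if D1--D3 hold. In that case a feasible protocol has $\Bt-q\Et\le\mathcal L\le0$, so $EE^*\le q$.

Now take $q=EE^*$. Protocols can be scaled in time and concatenated, so the vectors $((B_k),(E_k),(\tau_j),\sum_nt_n)$ form a convex cone. The function $\Bt-q\Et$ and the constraints are affine on this cone, and the constrained maximum is $0$. By Slater's theorem \cite{boyd}, there are multipliers with $\sup\mathcal L=0$. This proves \eqref{D}.

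For an optimal protocol and a minimizer of \eqref{D}, we have $0=\Bt-q\Et\le\mathcal L\le0$. Hence every $\pi_n=\delta$, and every multiplier of a slack constraint vanishes.

The same argument applies to TDMA protocols, with the maximum in $\Pi^*$ restricted to $|S|\le1$.

\section*{Appendix C: Proof of Theorem \ref{t:alg}}

A feasible protocol has $E_k\le2\Lambda^2$ and $\Et\le3\Lambda^3$. Together with C4 and \eqref{ee}, this gives
\begin{equation}\label{range}
1/(3\Lambda^4)\le EE^*\le\Lambda .
\end{equation}

\emph{Step 1: every $q\le EE^*$ is accepted.} Take an optimal protocol with layered slots and delete all levels above $Z$. No energy increases. User $k$ loses throughput at most $E_k/(a_k(1+Z))\le2\Lambda^3/Z$, so the total loss is at most $\rho$. Thus some protocol in $\mathcal X$ has all $g_i\ge-\rho$. Consequently, every answer satisfies
\begin{equation}\label{oracle}
\mathbf y'\cdot\mathbf g'\ge-\rho .
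\end{equation}
If the run stops early, its last answer already passes the test.

Suppose that the test rejects. By the minimax theorem, some $\mathbf y^*\in\Delta$ has $\mathbf y^*\cdot\mathbf g'<-2\rho$ for all answers. Put $\omega=\rho/(2G)$. Every $\mathbf y$ in $(1-\omega)\mathbf y^*+\omega\Delta$ then has $\mathbf y\cdot\mathbf g'<-\rho$ for all answers. By \eqref{oracle}, no such point is ever cut off.

This set contains an $(m-1)$-dimensional ball of radius $\omega/m$. Each step multiplies the volume of the ellipsoid by at most $e^{-1/(2m)}$ \cite{gls}. The final volume is therefore less than $(\omega/m)^m$ times that of the unit ball, a contradiction.

\emph{Step 2: the output.} By Step 1 and \eqref{range}, the bisection ends with
\[
q_-\ge EE^*-\rho\ge(1-\epsilon/2)EE^* .
\]
Its protocol violates each constraint C1 by at most $2\rho$. Silencing user $k$ preserves \eqref{mac} for the other users and reduces $B_k$ and $E_k$ in the same proportion. By \eqref{ee}, $B_k$ falls by at most $2\rho\Lambda$.

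Afterwards, C1 and C2 hold. Each of $B_k-R_k$, $\Bt-R_0$, and $\Bt-q_-\Et$ is at least
\[
-2\rho-2\rho\Lambda^2\ge-\epsilon/(2\Lambda^2).
\]
Nonzero requirements are at least $1/\Lambda$, so all requirements are met up to the factor $1-\epsilon/2$. Moreover,
\[
q_-\Et\le\Bt+\epsilon R_0/2\le\Bt/(1-\epsilon/2).
\]
The EE is therefore at least $(1-\epsilon/2)^2EE^*\ge(1-\epsilon)EE^*$. The last line of the algorithm changes no $B_k$, $E_k$, or $\tau_j$, and it preserves C2.

\emph{Step 3: the cost.} There are $O(L)$ tests, each with $O(K^2L)$ steps. A step costs $O(K^2\log K+KJ)$ operations by Lemma \ref{l:slot}. Silencing splits each slot into at most $K+1$ parts, which bounds the size of the last linear program.

\section*{Appendix D: Proof of Theorem \ref{t:peak}}

\emph{Part 1.} Let $b=1+\epsilon/(2K)$ and $\sigma=b^{-K}\ge1-\epsilon/2$. Run Algorithm 2 with $(2\Lambda,\epsilon/2)$ in place of $(\Lambda,\epsilon)$, and multiply $R_k$, $R_0$, and $q$ in \eqref{g} by $\sigma$. Let $\mathcal X$ now consist of the peak-limited protocols satisfying C2.

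If $q\le EE^*$, an optimal protocol with all rates multiplied by $\sigma$ has all $g_i\ge0$. Hence \eqref{oracle} holds provided that we can find a slot whose profit is at least
\begin{equation}\label{approx}
\sum_{k\in S}(\sigma\mu_kr_k-\lambda_kx_k-\kappa_k)-\rho/T
\end{equation}
for every peak-limited slot $(S,\mathbf x,\mathbf r)$. The rest of Appendix C then gives the factor $\sigma(1-\epsilon/2)\ge1-\epsilon$.

Number the users so that $1\ge\mu_1\ge\dots\ge\mu_K$, and let $x_{\min}=\rho/(KT)$. User $k$ chooses $\hat x_k$ from $\{0\}\cup\{x_{\min}b^i\le\bar x_k:i=0,1,\dots\}$ and is active if $\hat x_k>0$. Put $\hat s_0=1$, and let $\hat s_k$ be the least integer power of $b$ that is at least $\hat s_{k-1}+\hat x_k$. The rates
\[
\hat r_k=\ln(1+\hat x_k/\hat s_{k-1})
\]
are at most the SIC rates, so they define a slot. Each $\hat x_k$ and $\hat s_k$ takes $O(KL/\epsilon)$ values. Dynamic programming over the states $(k,\hat s_k)$ finds the most profitable such slot in polynomial time.

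In \eqref{approx}, we may assume that $r_k=\ln(1+x_k/s_{k-1})$, where $s_k=1+x_1+\dots+x_k$. Round each $x_k$ down to an allowed $\hat x_k$. No cost increases, and $\hat s_k\le b^ks_k$ by induction. If $x_k\ge x_{\min}$, concavity gives
\[
\hat r_k\ge\ln(1+b^{-k}x_k/s_{k-1})\ge\sigma r_k .
\]
The remaining users have $r_k\le x_{\min}$ and contribute at most $\rho/T$ in total. This establishes \eqref{approx}.

\emph{Part 2.} We reduce from the NP-complete problem Partition \cite{gj}: given positive integers $n_k$ with sum $2N$, decide whether some subset has sum $N$. Set
\[
J=0,\quad T=a_k=c_k=1,\quad R_k=0,\quad\bar x_k=n_k/N,\quad Q_k=(\bar x_k+1)/2 .
\]
Let $\zeta=1/(72N^2)$ and $\epsilon=\zeta/2$. Choose a rational $R_0\in[\ln2-\zeta/4,\ln2]$ with $O(\log N)$ bits.

If a partition exists, its two parts transmit at peak power for time $1/2$ each. Then $\Bt=\ln2$, and the instance is feasible.

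Suppose that no partition exists. For a slot, define
\[
X=\sum_{k\in S}x_k,\qquad\bar X=\sum_{k\in S}\bar x_k,\qquad Y=\sum_{k\in S}\frac{\bar x_k(x_k+1)}{\bar x_k+1}.
\]
Since $\bar x_k\le2$, we have $Y-X\ge(\bar X-X)/3\geq0$. Since $0\le X\le2$, Taylor's theorem gives
\[
\ln(1+X)\le\ln2+(X-1)/2-(X-1)^2/18 .
\]
Now $|\bar X-1|\ge1/N$, so either $|X-1|\ge1/(2N)$ or $\bar X-X\ge1/(2N)$. In both cases,
\[
\ln(1+X)\le\ln2+(Y-1)/2-\zeta .
\]
Treat idle time as an empty slot. Constraint C1 gives $\sum_nt_nY_n\le\sum_k\bar x_k/2=1$, and hence $\Bt\le\ln2-\zeta$.

An $\epsilon$-solution, in contrast, has $\Bt\ge\ln2-3\zeta/4$. The two cases can be distinguished by evaluating the returned protocol to accuracy $\zeta/10$. As $\log(1/\epsilon)=O(\log N)$, the claim follows.

\section*{Appendix E: Proof of Theorem \ref{t:tdma}}

Suppose that we have prices \eqref{prices} for which each slot of the given protocol has profit $\delta$, and $\Pi(\{k\})\le\delta$ for all $k$. Each slot is then greedy, so $u_k(x_k)=0$. It follows that
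\[
u_k(z)=\lambda_k\frac{x_k-z}{1+z},\qquad\delta=\Pi(\{k\})=\lambda_k\psi_k .
\]
Since the maximum and minimum of two numbers add up to their sum,
\[
\Pi(\{i,j\})=2\delta-\int_0^\infty\min\{u_i^+,u_j^+\}\,dz .
\]
If $\delta>0$, substituting $\lambda_k=\delta/\psi_k$ shows that $\Pi(\{i,j\})\le\delta$ is equivalent to \eqref{test}. If $\delta=0$, all $\psi_k$ vanish, and both statements hold.

If the protocol is globally optimal, Theorem \ref{t:dual} supplies such prices together with D1. Thus \eqref{test} holds.

Conversely, assume \eqref{test}, and take the prices from the TDMA version of Theorem \ref{t:dual}. Their $q$ is the best TDMA efficiency, and they satisfy D2 and D3. For $i\in S$,
\[
\max_{k\in S}u_k^+\le u_i^++\sum_{j\in S\setminus\{i\}}(u_j^+-u_i^+)^+ .
\]
Integrating and subtracting the $\kappa_k$ gives
\[
\Pi(S)\le\delta+\sum_{j\in S\setminus\{i\}}\big(\Pi(\{i,j\})-\delta\big)\le\delta .
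\]
So D1 holds for all sets, and $EE^*\le q$.

\section*{Appendix F: Proof of Theorem \ref{t:wrap}}

Without C1, WET is useless and a strictly feasible protocol exists. The bound $\Bt\le T\ln(1+\Et/(T\min_ka_k))$ shows that the EE tends to zero as $\Et\to\infty$, so the energy may be bounded in advance. Appendix B therefore applies with $\beta_k=0$. In particular, $\lambda_k=qa_k$, and all $\kappa_k$ equal one constant $\kappa>0$.

Take an optimal protocol with layered slots, and treat idle time as an empty slot. At every time $t$, the active set $S(t)$ has $\Pi(S(t))=\Pi^*=\delta$ and is layered greedily. Let $\theta_k$ be the active time of user $k$, and let $\mathcal A=\{k:\theta_k>0\}$.

\emph{Step 1: concavity of the prices.} Let $\hat\mu$ be the least concave majorant of the points $(\lambda_i,\mu_i)$. We claim that $\mu_k=\hat\mu(\lambda_k)$ for $k\in\mathcal A$. Otherwise there are users $i,j$ and $\omega\in[0,1]$ with $u_k<\omega u_i+(1-\omega)u_j$ everywhere.

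Take a maximizing set $S\ni k$, and let $f$ be the maximum of $0$ and the $u_l$, $l\in S\setminus\{k\}$. We have $u_k>f$ on a set of positive measure, since otherwise deleting $k$ would increase the profit. By convexity of the maximum,
\[
\int\max\{f,u_k\}<\omega\int\max\{f,u_i\}+(1-\omega)\int\max\{f,u_j\}.
\]
Replacing $k$ by $i$ or by $j$ thus increases the integral, and it does not increase the number of active users. This contradicts the choice of $S$ and proves the claim.

For fixed $z$, the value $u_k(z)=\hat\mu(\lambda_k)/(1+z)-\lambda_k$ is therefore concave in $\lambda_k$ on $\mathcal A$. Hence every set
\[
I(z,w)=\{k\in\mathcal A:u_k(z)>w\}
\]
consists of consecutive members of $\mathcal A$. Call the users of $\mathcal A$ with a common value of $a_k$ a \emph{class}. They have the same $u_k$, so no maximizing set contains two of them. The total active time of a class is thus at most $T$.

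\emph{Step 2: rearrangement.} For any schedule with active times $\theta_k$, let $M(z,w)$ be the time during which some user of $I(z,w)$ is active. Then
\[
\int_0^T\Pi(S(t))\,dt=\int_0^\infty\!\!\int_0^\infty M(z,w)\,dw\,dz-\kappa\sum_k\theta_k,\qquad
M(z,w)\le\min\Big\{T,\sum_{k\in I(z,w)}\theta_k\Big\}.
\]
The wrap-around schedule attains the bound on $M$ everywhere, because consecutive users occupy consecutive arcs. The original schedule attains $\delta T$, the largest possible value of the left-hand integral. The two schedules therefore have the same $M$ almost everywhere.

Layer the wrap-around schedule greedily. For almost every $z$, distinct classes have distinct values $u_k(z)$. The jump of the step function $M(z,\cdot)$ at $w=u_k(z)>0$ is then the time during which the class of $k$ holds level $z$. This time is the same in both schedules. Integrating it against $dz/(1+z)$ and $a_k\,dz$ shows that each class has the same throughput and transmit energy in both. Its circuit energy is also unchanged.

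\emph{Step 3: individual throughputs.} Each class occupies one arc of length at most $T$, and its members are interchangeable. The throughput accumulated along this arc is continuous and nondecreasing. We can therefore move the boundaries inside the arc so that every member receives its original $B_k$. This leaves $\Et$ unchanged.

Finally, $\lambda_k$ decreases along the upper envelope (Appendix A). Users with smaller $a_k$ thus occupy higher layers and are decoded first.

\section*{Appendix G: Proof of Theorem \ref{t:lower}}

We first turn prices into an instance. Given positive prices with $\delta=\Pi^*>0$, set
\[
J=0,\qquad T=c_k=1,\qquad a_k=\lambda_k/\kappa_k .
\]
Divide the block equally among the sets that maximize $\Pi$, each layered greedily. Let $R_k$ and $Q_k$ be the resulting throughput and energy of user $k$, and let $R_0=\sum_kR_k$. Any feasible protocol satisfies
\[
\delta\ge\sum_nt_n\pi_n=\sum_k(\mu_kB_k-\kappa_kE_k)\ge\sum_k(\mu_kR_k-\kappa_kQ_k)=\delta .
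\]
It therefore fills the block, uses only slots of profit $\delta$, and has $B_k=R_k$ and $E_k=Q_k$. Below, a user is identified with its point $(\mu,\lambda)$.

\emph{Part 1.} Take one user $X=(6,2)$ and $K-1$ copies of $H=(4,1)$. Their utilities cross at $z=1$, where both are positive. Put
\[
\delta=\int\min\{u_X^+,u_H^+\}>0,\qquad\kappa_k=\int u_k^+-\delta>0 .
\]
The maximizing sets are $\{X\}$, $\{h\}$, and $\{X,h\}$, where $h$ ranges over the copies.

The rate and consumed power of $h$ are $(\ln4,\,3a_h+1)$ in $\{h\}$ and $(\ln2,\,2a_h+1)$ in $\{X,h\}$. These vectors are linearly independent, so $B_h$ and $E_h$ determine both durations. The total time then determines the duration of $\{X\}$. Every feasible protocol thus uses all $2K-1$ sets.

\emph{Part 2.} Let $X=(9,3)$, $H=(7,2)$, and $Y=(4,1)$. Their greedy layers are $[0,1]$, $[1,2]$, and $[2,3]$. Give them a common cost $\kappa_0>0$, so small that $\{X,H,Y\}$ is the only maximizing subset. Let $\delta>0$ be its profit.

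For points $X',H',Y'$ near these three, the integral in \eqref{Pi} equals
\[
D(X'-H')+D(H'-Y')+D(Y'),\qquad D(\mu,\lambda)=\mu\ln(\mu/\lambda)-\mu+\lambda .
\]
Define $X(v)=X+(v,0)$ with cost $\kappa_0+v\ln2+v^2/2$. Define $Y(w)=Y+(w,0)$ with cost $\kappa_0+w\ln\frac43+w^2/2$. Write $s(\mu,\lambda)=\mu/\lambda$. For fixed $H'$, the profit of $\{X(v),H',Y(w)\}$ is a function of $v$ plus a function of $w$. Their derivatives are
\[
\ln s(X(v)-H')-\ln2-v\qquad\text{and}\qquad\ln(4+w)-\ln s(H'-Y(w))-\ln\tfrac43-w .
\]
Near the base points, the second derivatives are close to $\frac12-1$ and $\frac14+\frac13-1$. Both functions are therefore strictly concave there.

For small $\omega>0$ and $1\le i,j\le n$, put $X_i=X(i\omega)$ and $Y_j=Y(j\omega)$. Let $H_{ij}$ be the point $H'$ at which both derivatives vanish for $(v,w)=(i\omega,j\omega)$. It is the intersection of a line through $X_i$ and a line through $Y_j$, whose slopes tend to $2$ and $3$ as $\omega\to0$. Hence $H_{ij}\to H$. Choose the cost of $H_{ij}$ so that $\Pi(\{X_i,H_{ij},Y_j\})=\delta$. This cost tends to $\kappa_0$.

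At $\omega=0$, every set that does not contain exactly one user from each of the three groups has profit less than $\delta$. By continuity, this remains true for small $\omega$. Strict concavity then shows that the maximizing sets are exactly the $n^2$ triples $\{X_i,H_{ij},Y_j\}$.

Each $H_{ij}$ has a positive requirement, so a feasible protocol uses every triple. Going once around the block, its active set changes at least $n^2$ times. Each change switches on one of the $2n$ users $X_i,Y_j$. One of these users is therefore switched on at least $n/2$ times.

\begin{thebibliography}{99}
\bibitem{ju} H. Ju and R. Zhang, ``Throughput maximization in wireless powered communication networks,'' \emph{IEEE Trans. Wireless Commun.}, vol. 13, 2014.
\bibitem{wu} Q. Wu, M. Tao, D. W. K. Ng, W. Chen, and R. Schober, ``Energy-efficient resource allocation for wireless powered communication networks,'' \emph{IEEE Trans. Wireless Commun.}, vol. 15, pp. 2312--2327, 2016; arXiv:1511.05539.
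\bibitem{diam} P. D. Diamantoulakis, K. N. Pappi, Z. Ding, and G. K. Karagiannidis, ``Wireless powered communications with non-orthogonal multiple access,'' arXiv:1511.01291.
\bibitem{zewde} T. A. Zewde and M. C. Gursoy, ``NOMA-based energy-efficient wireless powered communications,'' arXiv:1806.06286.
\bibitem{wu18} Q. Wu, W. Chen, D. W. K. Ng, and R. Schober, ``Spectral and energy efficient wireless powered IoT networks: NOMA or TDMA?'' arXiv:1801.09109.
\bibitem{caire} G. Caire, D. Tuninetti, and S. Verd\'u, ``Suboptimality of TDMA in the low-power regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{glue} P. Youssef-Massaad, L. Zheng, and M. M\'edard, ``Bursty transmission and glue pouring: On wireless channels with overhead costs,'' \emph{IEEE Trans. Wireless Commun.}, vol. 7, 2008.
\bibitem{bhat} R. V. Bhat, M. Motani, and T. J. Lim, ``Hybrid NOMA-TDMA for multiple access channels with non-ideal batteries and circuit cost,'' arXiv:1801.03794.
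\bibitem{tse} D. N. C. Tse and S. V. Hanly, ``Multiaccess fading channels, Part I: Polymatroid structure, optimal resource allocation and throughput capacities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{lei} L. Lei, D. Yuan, C. K. Ho, and S. Sun, ``Power and channel allocation for non-orthogonal multiple access in 5G systems: Tractability and computation,'' \emph{IEEE Trans. Wireless Commun.}, vol. 15, 2016.
\bibitem{salaun} L. Sala\"un, M. Coupechoux, and C. S. Chen, ``Joint subcarrier and power allocation in NOMA: Optimal and approximate algorithms,'' arXiv:1910.00510.
\bibitem{gls} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{mcn} R. McNaughton, ``Scheduling with deadlines and loss functions,'' \emph{Management Science}, vol. 6, 1959.
\bibitem{boyd} S. Boyd and L. Vandenberghe, \emph{Convex Optimization}. Cambridge University Press, 2004.
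\bibitem{gj} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}. Freeman, 1979.
\end{thebibliography}
\end{document}
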